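\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\sm}{\widetilde{\#}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\medskip}

\begin{document}

\title{Counting Permutation Patterns with Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many statistics of a permutation of size $n$ are linear combinations of pattern counts. Even-Zohar and Leng evaluated those given by corner tree formulas in $\Ot(n)$ time, and asked whether any others can be evaluated as fast.

We extend their theorem to a strictly larger space, the \emph{acyclic} statistics, which is defined by explicit linear equations. Every combination outside this space is at least as hard as counting 4-cycles in a sparse graph. Hence no further extension is possible unless that problem has a nearly linear algorithm.

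We also count all 5-patterns in $\Ot(n^{5/3})$ time, or $O(n^{1.628})$ with fast matrix multiplication, all 6-patterns in $\Ot(n^{9/5})$ time, and any $k$-pattern in $n^{k/6+o(k)}$ time. The best previous exponents were about $1.725$, $2$, and $0.2083k$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much can be learned about a large permutation from its short subsequences. A \emph{pattern} $\sigma\in S_k$, of \emph{order} $k$, occurs in $\pi\in S_n$ wherever $k$ entries of $\pi$ are ordered like~$\sigma$. We write $\#\sigma(\pi)$ for the number of occurrences, and call the vector of these $k!$ numbers the \emph{$k$-profile}. A \emph{pattern statistic} is a fixed, finite, rational combination of pattern counts. Up to normalization, the rank tests of Kendall, Hoeffding, and Bergsma--Dassios--Yanagimoto are all of this form. They are applied to large samples, so it matters which pattern statistics can be computed in nearly linear time.

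Any fixed pattern can be detected in linear time~\cite{GM14}, but no such result is known for counting. The main theorem of Even-Zohar and Leng~\cite{EL21} gives an $\Ot(n)$ algorithm for the statistics that have a \emph{corner tree formula}. These cover the 3-profile and 23 of the 24 dimensions of the 4-profile. Dudek and Gawrychowski~\cite{DG20} showed that the last dimension is equivalent to counting 4-cycles in a graph with $m$ edges. The algorithm of~\cite{VWWY15} for that problem has exponent $(4\omega-1)/(2\omega+1)$, where $\omega$ is the matrix multiplication exponent. This is $7/5$ even if $\omega=2$.

Later generalizations of corner trees reach more statistics at a higher cost. Diehl and Verri~\cite{DV24} computed twelve further dimensions of the 5-profile in $\Ot(n^{5/3})$ time. Beniamini and Lavee~\cite{BL25} computed the whole 5-profile in $\Ot(n^{7/4})$ time, and the 6- and 7-profiles in $\Ot(n^2)$ time. Recently, Ben-Eliezer and Even~\cite{BE26} lowered the exponent for the 5-profile to $2-2/(\omega+5)$, which is at least $12/7$. They also gave a subquadratic algorithm that counts 6-patterns approximately.

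For large $k$, Berendsohn, Kozma and Marx~\cite{BKM21} count a $k$-pattern in $n^{k/4+o(k)}$ time. Gaspers~\cite{Gas26} recently replaced $1/4$ by $253/1215\approx 0.2083$.

\medskip
The first open problem in~\cite{EL21} asks whether anything beyond corner tree formulas can be computed in nearly linear time. We show that it can, and determine how far one can go. In Section~\ref{tangles} we introduce \emph{tangles}, which are signed sums of patterns built from commutators. Each tangle that contains a cycle imposes one linear equation on a statistic, and the solutions of these equations are called \emph{acyclic}. Our main result is the following dichotomy.

\begin{theorem}\label{main}
Let $F$ be a pattern statistic.
\begin{enumerate}
\item[(a)] If $F$ is acyclic, then $F(\pi)$ can be computed for $\pi\in S_n$ in $\Ot(n)$ time.
\item[(b)] If $F$ is not acyclic and can be computed in $\Ot(n^c)$ time, where $c\geq1$, then the 4-cycles and the triangles of a graph with $m$ edges can be counted in $\Ot(m^c)$ time.
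\end{enumerate}
\end{theorem}

In Section~\ref{beyond} we show that part (a) strictly extends the theorem of~\cite{EL21}. Let $P_k(\pi)$ count the subsequences $y_1\dots y_k$ of $\pi$ in which the terms smaller than $y_k$ are exactly $y_{k-3}$ and $y_{k-1}$.

\begin{theorem}\label{strict}
Every corner tree formula is acyclic. For every $k\geq 6$, the statistic $P_k$ is acyclic and has no corner tree formula, with trees of any size.
\end{theorem}

The following dimensions should be compared with the values 23 and 100 that were found by computer for corner trees in~\cite{EL21}.

\begin{proposition}\label{dims}
The order-$k$ parts of the acyclic statistics of order at most $k$ form a space of dimension $23$ for $k=4$, and of dimension $103$ for $k=5$.
\end{proposition}

For each $k\geq4$, Even-Zohar and Leng list eight patterns that corner trees count. They are obtained from $12\dots k$ or its reverse by optionally swapping the first two entries and optionally swapping the last two. All other patterns are hard, as was known for $k=4$ from~\cite{DG20}.

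\begin{corollary}\label{single}
If $k\geq4$ and $\sigma\in S_k$ is not one of these eight patterns, then $\#\sigma$ is not acyclic, and so is at least as hard as counting 4-cycles.
\end{corollary}

Tangles also govern the complexity of statistics that are not acyclic. In Section~\ref{small} we use them to speed up the 5-profile, and to compute the 6-profile exactly in subquadratic time.

\begin{theorem}\label{five}
The 5-profile can be computed in $\Ot(n^{5/3})$ time without fast matrix multiplication, and in $n^{3\omega/(\omega+2)+o(1)}$ time with it. Conversely, an $\Ot(n^c)$ algorithm for $\#43215$, where $c\geq1$, counts the 5-cliques of a $\nu$-vertex graph in $\Ot(\nu^{3c})$ time.
\end{theorem}

Thus a combinatorial algorithm can improve on $5/3$ only by beating exhaustive search for 5-cliques by a polynomial factor. The second bound is $O(n^{1.628})$ with $\omega<2.372$~\cite{ADV25}, and $O(n^{1.589})$ with the recently announced $\omega\leq 9/4$~\cite{Ope26}.

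\begin{theorem}\label{six}
The 6-profile can be computed in $\Ot(n^{9/5})$ time.
\end{theorem}

Section~\ref{large} treats large patterns, and Section~\ref{discuss} lists some open problems.

\begin{theorem}\label{general}
Given $\sigma\in S_k$ and $\pi\in S_n$, one can compute $\#\sigma(\pi)$ in $n^{k/6+o(k)}$ time.
\end{theorem}

\begin{remark*}
Our algorithms are deterministic and our reductions are unconditional. The notation $\Ot$ hides a power of $\log n$ that grows with the order of the statistic. Where a corner tree formula exists, its $O(n\log n)$ arithmetic operations remain the practical choice.
\end{remark*}

\section{Tangles}\label{tangles}

Label $k$ points in the plane by $[k]=\{1,\dots,k\}$. A \emph{word} is an ordering of the labels. If the points read $u$ from left to right and $v$ from bottom to top, we denote their pattern by $\sigma(u,v)$. For example, $\sigma(abcd,acbd)=1324$ and $\sigma(bacd,acbd)=3124$. Two pairs of words give the same pattern exactly when they differ by a relabeling. Extend $\sigma(\cdot,\cdot)$ bilinearly, and write $[A,B]=AB-BA$. Then
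\begin{equation}\label{square}
\sigma\bigl([a,b][c,d],\;[a,c][b,d]\bigr)\;=\;1324-3124-1342+3142+\cdots
\end{equation}
has sixteen terms. It is the vector that~\cite{EL21} found to be orthogonal to the corner trees of order four. The pairs $ab,bd,dc,ca$ form a cycle, and the next definitions generalize this feature.

\begin{definition*}
A \emph{bracket} is a label, or an expression $[A,B]$ where $A$ and $B$ are brackets. A \emph{forest} is a product of brackets, called its \emph{trees}, that uses each label once. We also regard it as the signed sum of words obtained by expanding it. The labels of a subexpression $[A,B]$ form a \emph{cluster}, whose \emph{halves} are the labels of $A$ and those of~$B$. A cluster of size two is a \emph{cherry}.
\end{definition*}

Two clusters of one forest are nested or disjoint, and every cluster contains a cherry.

\begin{definition*}
A \emph{tangle} of order $k$ is a pair $\tau=(X,Y)$ of forests on $[k]$. Its clusters are those of $X$ and those of $Y$, kept distinct even when equal as sets. A \emph{cycle} consists of $r\geq2$ disjoint clusters $X_1,\dots,X_r$ of $X$ and $r$ disjoint clusters $Y_1,\dots,Y_r$ of $Y$, such that $Y_i$ meets both $X_i$ and $X_{i+1}$ for each $i$ modulo~$r$.
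\end{definition*}

For a function $f$ on patterns, put $f(u,v)=f(\sigma(u,v))$, and define $f(\tau)=f(X,Y)$ by bilinearity.

We need one change of basis. Replace each entry of $\pi\in S_n$ by a unit square centered at it, as in the theory of permutation limits~\cite{HKM13}. Draw $k$ independent uniform points from the union of the squares. The \emph{smoothed count} $\sm\sigma(\pi)$ is $n^k/k!$ times the probability that they form~$\sigma$. Grouping the outcomes by the set of occupied squares gives
\[
\sm\sigma\;=\;\#\sigma+\text{a fixed rational combination of counts of shorter patterns}.
\]
For instance, $\sm12=\#12+\frac14\#1$. Every pattern statistic therefore has a unique expansion $F=\sum_\sigma f(\sigma)\,\sm\sigma$, and its coefficients of highest order are the same in both bases.

\begin{definition*}
The statistic $F=\sum_\sigma f(\sigma)\,\sm\sigma$ is \emph{acyclic} if $f(\tau)=0$ for every tangle $\tau$ that has a cycle.
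\end{definition*}

For a given $F$ this is a finite check. A cycle needs four labels, so every statistic of order at most three is acyclic.

\head{Key Problems}

Each tangle also defines a counting problem, which involves only equalities.

\begin{definition*}
The input to the \emph{key problem} of $\tau$ is a list $D_p$ of at most $n$ items for every label~$p$. Each item of $D_p$ carries an $O(\log n)$-bit \emph{key} for every cluster that contains~$p$. The task is to count the ways to choose one item from each list so that, in every cluster, the chosen items have the same key.
\end{definition*}

Our algorithms also allow polynomially bounded integer weights on the items, a choice being counted with the product of its weights. Suppose that every cluster containing $p$ contains another label~$q$. Then $q$ can \emph{absorb} $p$ in $\Ot(n)$ time. Sort $D_p$ by its keys, and multiply the weight of each item of $D_q$ by the total weight of the items of $D_p$ that agree with it. Then delete $p$, discard clusters that became singletons, and merge clusters of one forest that became equal, concatenating their keys. The result is a key problem of order $k-1$.

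\begin{lemma}\label{jointree}
A set of clusters of a tangle contains no cycle if and only if there is a tree on the vertex set $[k]$ in which all these clusters are connected.
\end{lemma}

\begin{proof}
We use the classical characterization of join trees~\cite{BFMY83}. Such a tree exists if and only if every pairwise intersecting subfamily has a common element, and the intersection graph has no induced cycle of length at least four.

The first condition always holds. Indeed, pairwise intersecting clusters form a chain in each forest, and the smallest members of the two chains meet.

An induced cycle of length at least four cannot contain two nested clusters, since the other neighbor of the smaller one would meet the larger one. It therefore alternates between $X$ and $Y$, and is a cycle in our sense. Conversely, a shortest cycle in our sense is induced, since a chord $X_iY_j$ would give a shorter one.
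\end{proof}

The next lemma applies two standard arguments about database queries \cite{Yan81,BDG07}.

\begin{lemma}\label{keys}
If the clusters whose keys must agree contain no cycle, then the key problem can be solved in $\Ot(n)$ time. If $\tau$ has a cycle, then counting 4-cycles or triangles in a graph with $m$ edges reduces to its key problem with $n=O(m)$.
\end{lemma}

\begin{proof}
In the first case, repeatedly absorb a leaf of the tree of Lemma~\ref{jointree} into its neighbor.

In the second case, let $C_1,\dots,C_{2r}$ be a shortest cycle, in cyclic order. It is induced, so a label lies in none of these clusters, in one, or in two consecutive ones. Let $V$ be the set of nonisolated vertices of the graph, and let $R_1,\dots,R_{2r}\subseteq V\times V$. A label in $C_i\cap C_{i+1}$ gets the list $R_i$, with the two coordinates as keys. A label in only one $C_i$ gets the list~$V$, and any other label gets a single item. The keys of all other clusters are~$0$.

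The answer is the number of sequences $v_1,\dots,v_{2r}$ with $(v_i,v_{i+1})\in R_i$ cyclically. Let three or four of the $R_i$ be adjacency, and let the rest be equality. We obtain the number $W_3$ or $W_4$ of closed walks of that length. The graph has $W_3/6$ triangles and $(W_4-2\sum_v\deg(v)^2+2m)/8$ cycles of length four.
\end{proof}

\head{From Patterns to Keys}

Let $L=\lceil\log_2n\rceil$ and $N=2^L$. Number the positions and values from zero, and view them as $L$-bit strings. As in range trees, a comparison of two strings splits into $L$ cases, each requiring a common prefix and prescribing the next bit. We need to split all the comparisons at once, in a way that displays the cancellations between patterns.

For $x\in\{0,\dots,N-1\}^k$, let $w(x)$ be the average of the words that list the labels in nondecreasing order of~$x$. A \emph{dyadic condition} for a forest $X$ assigns a \emph{level} $\ell(C)$ to each cluster. It requires that the $x_p$ with $p\in C$ share their first $\ell(C)$ bits, and it may also prescribe some bits of individual~$x_p$.

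\begin{lemma}\label{expand}
For fixed $k$, one can construct $O(L^{k-1})$ forests $X_j$, with dyadic conditions $E_j$ and rational coefficients $c_j$, such that for all $x$
\[
w(x)\;=\;\sum_j c_j\,\mathbf 1[x\text{ satisfies }E_j]\;X_j .
\]
\end{lemma}

\begin{proof}
Work with noncommuting letters $e_1,\dots,e_k$ over $\mathbb Q$, and set every monomial with a repeated letter to zero. Then $\exp$ and $\log$ are finite sums. For a dyadic interval $I$, let
\[
Z_I\;=\;\log\prod_{t\in I}\exp\Bigl(\sum_{p:\,x_p=t}e_p\Bigr),
\]
where the factors are in increasing order of~$t$. Write $Z$ for the case that $I$ is the whole range, and let $z_C$ be the part of $Z$ whose letters are exactly those of $C\subseteq[k]$. The part of $\exp Z$ that uses all the letters is $w(x)$. Hence
\begin{equation}\label{expz}
w(x)\;=\;\sum_{(C_1,\dots,C_d)}\frac1{d!}\,z_{C_1}\cdots z_{C_d},
\end{equation}
summed over the ordered partitions of $[k]$ into nonempty sets.

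Setting the letters outside $C$ to zero is an algebra homomorphism. Applying it shows that the $C$-part of $Z_I$ is $z_C$ if $x_p\in I$ for all $p\in C$. Otherwise this part is zero.

The Baker--Campbell--Hausdorff theorem~\cite[Chapter~3]{Reu93} states that
\[
\log(\exp A\,\exp B)\;=\;A+B+R(A,B),
\]
where $R$ is a universal rational combination of iterated commutators of $A$ and $B$, of degree at least two. Apply it to the two halves $I_0,I_1$ of every dyadic interval $I$ of length at least two. This gives
\[
Z\;=\;\sum_p e_p+\sum_I R(Z_{I_0},Z_{I_1}).
\]
In particular $z_{\{p\}}=e_p$. For $|C|\geq2$, the $C$-part of $R(Z_{I_0},Z_{I_1})$ is a fixed combination of terms
\[
\mathbf 1\bigl[x_p\in I_{b_i}\text{ for all }i\text{ and }p\in C_i\bigr]\;M(z_{C_1},\dots,z_{C_d}).
\]
Here $C_1,\dots,C_d$ partition $C$ into $d\geq2$ nonempty sets, $b_i\in\{0,1\}$, and $M$ is an iterated commutator that uses each argument once.

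Sum such a term over all $I$ of length $2^{L-\ell}$. The indicator now says that the $x_p$ with $p\in C$ share their first $\ell$ bits, and that the next bit of each is prescribed. Give level $\ell$ to all the clusters created by~$M$. By induction on $|C|$, we find that $z_C$ is a combination of $O(L^{|C|-1})$ brackets on $C$, each multiplied by the indicator of a dyadic condition. Substitute this in~\eqref{expz}.
\end{proof}

A \emph{dyadic instance} of the key problem of $(X,Y)$ is one whose lists consist of entries of~$\pi$, with the following keys. The key for a cluster $C$ of $X$ is the first $\ell(C)$ bits of the position, and for a cluster of $Y$ it is the first $\ell(C)$ bits of the value. Raising each level to the maximum over the clusters that contain it in its forest does not change the answer. So we assume that smaller clusters have higher or equal levels.

\begin{lemma}\label{upper}
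Computing $\sum_{\sigma\in S_k}f(\sigma)\,\sm\sigma(\pi)$ reduces in $\Ot(n)$ time to $O(L^{2k-2})$ dyadic instances, all for tangles $\tau$ with $f(\tau)\neq0$.
\end{lemma}

\begin{proof}
Condition on the positions $x=(x_1,\dots,x_k)$ of the squares that contain the random points. Their horizontal and vertical orders are then independent, with means $w(x)$ and $w(\pi x)$, where $\pi x=(\pi(x_1),\dots,\pi(x_k))$. By Lemma~\ref{expand}, the statistic multiplied by $k!$ is
\[
\sum_x f\bigl(w(x),w(\pi x)\bigr)=\sum_{i,j}c_ic_j\,f(X_i,X_j)\,\bigl|\{x: x\text{ satisfies }E_i,\ \pi x\text{ satisfies }E_j\}\bigr|.
\]
Each cardinality is the answer to a dyadic instance for $(X_i,X_j)$, where $D_p$ holds the entries with the bits prescribed for~$p$. The terms with $f(X_i,X_j)=0$ need not be computed.
\end{proof}

\head{From Keys to Patterns}

The reverse reduction generalizes the use of alternating sums for 4-patterns by Dudek and Gawrychowski~\cite{DG20}.

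\begin{lemma}\label{lower}
Let $F=\sum_\sigma f(\sigma)\,\sm\sigma$ have order $k$, and let $\tau=(X,Y)$ be a tangle of order $k$ with $f(\tau)\neq0$. The unweighted key problem of $\tau$ reduces in $\Ot(n)$ time to $O(1)$ evaluations of $F$ on permutations of size at most~$kn$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ assign a sign to each cluster of $X$, and let $\operatorname{sgn}\varepsilon$ be the product of these signs. Suppose that $p$ lies in the $t$-th tree of $X$, in the clusters $C_1\supset\dots\supset C_j$. Put $s_i=-1$ if $p$ is in the first half of $C_i$, and $s_i=1$ otherwise. To an item of $D_p$ with keys $\kappa_1,\dots,\kappa_j$ for these clusters, assign the string
\[
\bigl(t,\ \kappa_1,\ \varepsilon(C_1)s_1,\ \dots,\ \kappa_j,\ \varepsilon(C_j)s_j,\ \text{serial number of the item}\bigr).
\]
Order all the items horizontally by these strings, lexicographically. Order them vertically in the same way, using $Y$ and signs $\eta$ on its clusters. This gives a permutation $\pi_{\varepsilon,\eta}$.

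A choice $d\in D_1\times\dots\times D_k$ has a horizontal word $u_\varepsilon(d)$ and a vertical word $v_\eta(d)$. Let $\pi^J_{\varepsilon,\eta}$ be the permutation formed by the items whose labels are in~$J$. Inclusion--exclusion retains only occurrences that use all $k$ labels, so
\[
\sum_{J\subseteq[k]}(-1)^{k-|J|}F(\pi^J_{\varepsilon,\eta})\;=\;\sum_d f\bigl(u_\varepsilon(d),v_\eta(d)\bigr).
\]
We claim that $\sum_\varepsilon(\operatorname{sgn}\varepsilon)\,u_\varepsilon(d)$ equals $X$ if the keys of $d$ agree in every cluster of $X$, and vanishes otherwise. The same then holds for~$Y$. Multiplying the last display by $\operatorname{sgn}\varepsilon\operatorname{sgn}\eta$ and summing gives $f(\tau)$ times the desired count.

If all keys agree, then $u_\varepsilon(d)$ is read off $X$ with the halves of each cluster kept or exchanged according to its sign. The signed sum of these words is the expansion of~$X$.

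Otherwise, let the \emph{full key} of an item at $C$ consist of its keys for $C$ and for all larger clusters of~$X$. Take a minimal cluster $C$ in which the full keys of $d$ are not all equal. By minimality, each half of $C$ has a common full key at $C$, and these two differ. Thus every comparison across the halves is decided before the sign of $C$ is read. So is every comparison of a member of $C$ with a nonmember. Within one half, that entry of the string is constant. Changing $\varepsilon(C)$ therefore preserves $u_\varepsilon(d)$, and the terms cancel in pairs.
\end{proof}

\head{Proof of Theorem~\ref{main}}

The two reductions show that a statistic is exactly as hard as its hardest tangle. This is an analogue of the theorem of Curticapean, Dell and Marx on combinations of graph homomorphism counts~\cite{CDM17}.

\begin{proposition}\label{equiv}
Let $c\geq1$. The statistic $F=\sum_\sigma f(\sigma)\,\sm\sigma$ can be computed in $\Ot(n^c)$ time if and only if the key problem of every tangle with $f(\tau)\neq0$ can be solved in $\Ot(n^c)$ time.
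\end{proposition}

\begin{proof}
Lemma~\ref{upper} gives one direction. For the other, use induction on the order $k$ of~$F$. Lemma~\ref{lower} solves the required key problems of order~$k$. By Lemma~\ref{upper}, we can then compute $\sum_{\sigma\in S_k}f(\sigma)\,\sm\sigma$ in $\Ot(n^c)$ time. Subtract it from $F$, and apply the induction hypothesis.
\end{proof}

If $F$ is acyclic, then no tangle with $f(\tau)\neq0$ has a cycle, and otherwise one does. Both parts of Theorem~\ref{main} now follow from Lemma~\ref{keys}. \qed

\section{Beyond Corner Trees}\label{beyond}

A \emph{corner tree} $T$ is a tree in which every edge specifies which of its ends is to the left and which is lower. Its count $\#T(\pi)$ is the number of maps from its vertices to the entries of $\pi$ that obey all these strict inequalities. A \emph{corner tree formula} is a rational combination of such counts~\cite{EL21}.

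\head{Proof of Theorem~\ref{strict}}

\emph{Corner tree formulas are acyclic.} For a tree $T$ with $k$ vertices, let $\sm T(\pi)$ be the volume of the set of placements of its vertices in the squares of $\pi$ that obey the edges. Classifying the placements in two ways gives
\[
\sm T\;=\;\sum_{\sigma\in S_k}t_T(\sigma)\,\sm\sigma\;=\;\sum_{S\subseteq E(T)}c_S\,\#(T/S).
\]
In the first sum, $t_T(\sigma)$ counts the bijective occurrences of $T$ in~$\sigma$. In the second, $S$ is the set of edges whose ends share a square, and $T/S$ is the corner tree obtained by contracting them. The constant $c_S$ is the probability that independent uniform points of one square obey the edges of~$S$.

Since $c_\emptyset=1$, the statistics $\sm T$ span the same space as the~$\#T$. Hence the order-$k$ smoothed coefficients of any corner tree formula are a combination of the functions $t_T$ with $|T|=k$, even if the formula uses larger trees.

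Now $t_T(u,v)$ is a sum of products $\alpha(u)\beta(v)$, one for each labeling of $T$ by~$[k]$. Here $\alpha$ and $\beta$ are the indicators of the horizontal and of the vertical inequalities. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $\alpha(u)$ depends only on the relative order in $u$ of the ends of each edge of a graph $H$. If $\alpha(X)\neq0$, then every cluster of $X$ is connected in~$H$.
\end{itemize}
Indeed, if no edge joined the halves of some cluster, then exchanging them would cancel the terms of $\alpha(X)$ in pairs. Connectivity follows by induction on the size of the cluster. By $(*)$ and Lemma~\ref{jointree}, a tangle with $t_T(\tau)\neq0$ has no cycle.

\smallskip
\emph{The statistic $P_k$ is acyclic.} Call a function $g$ on patterns of one order a \emph{pivot function} if, for some $j$, it depends only on the position of the value $j$ and on the set of positions of the smaller values. Thus $P_k=\sum_{\sigma\in S_k} g_k(\sigma)\,\#\sigma$, where the pivot function $g_k$ indicates that $\sigma(k)=3$ and $\{\sigma(k-3),\sigma(k-1)\}=\{1,2\}$.

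If $(X,Y)$ has a cycle, then $Y$ has two disjoint cherries. So $Y$ is a combination of products $v[a,b]v'[c,d]v''$, where $v,v',v''$ are strings of labels. In each product, one of the two cherries avoids the $j$-th place. Exchanging its labels swaps two values on the same side of~$j$, which does not affect~$g$. Hence $g(X,Y)=0$.

It remains to pass to the smoothed basis. Let $\mathcal P$ be the span of the statistics $\sum g(\sigma)\,\#\sigma$, over pivot functions of order at most~$k$. The coefficient of $\#\rho$ in $\sum g(\sigma)\,\sm\sigma$ is, up to a constant factor, the integral of $g$ over the placements that occupy all the squares of~$\rho$. Split it according to the position $i$ of the square that holds the $j$-th lowest point. The $i$-th term depends on $\rho$ only through the set $\{i':\rho(i')<\rho(i)\}$. It is therefore a sum of pivot functions, one for each value of~$\rho(i)$.

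So the injective linear map $\#\sigma\mapsto\sm\sigma$ sends the finite-dimensional space $\mathcal P$ into itself, and hence onto itself. The smoothed coefficients of $P_k$ are thus sums of pivot functions, and $P_k$ is acyclic.

\smallskip
\emph{The statistic $P_k$ has no corner tree formula.} We find two tangles on which every $t_T$ takes equal values but $g_k$ does not. Use the labels $a,b,c,z_0,\dots,z_r$, where $r=k-4\geq2$. Let
\[
A=a,\qquad B=[z_0,b],\qquad C=[z_1,[z_2,\dots[z_r,c]\dots]],\qquad z=z_0z_1\cdots z_r,
\]
\[
\tau_1=\bigl([[A,B],C],\ [[b,c],a]\,z\bigr),\qquad
\tau_2=\bigl([[B,C],A],\ [[a,b],c]\,z\bigr).
\]

Consider a labeled corner tree whose product $\alpha\beta$ is nonzero on one of them. By $(*)$, the label sets of $A,B,C$ and the set $\{a,b,c\}$ are connected in the tree. The only edges between $A$, $B$ and $C$ are therefore the two edges within $\{a,b,c\}$. Let $\alpha',\beta'$ be the indicators of these two edges. For every bracket $M$ in three arguments,
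\[
\alpha(M(A,B,C))=\alpha_0\,\alpha'(M(a,b,c)),\qquad
\beta(M(a,b,c)\,z)=\beta_0\,\beta'(M(a,b,c)),
\]
where $\alpha_0,\beta_0$ do not depend on~$M$. By $(*)$, the indicator of a single edge vanishes on $M(a,b,c)$. Reversing one of the two inequalities therefore only changes the sign, so $\beta'=\pm\alpha'$ on these brackets, with one common sign. Both tangles thus give the same value $\pm\alpha_0\beta_0\,\alpha'([[a,b],c])\,\alpha'([[b,c],a])$. Summing over labelings, $t_T(\tau_1)=t_T(\tau_2)$.

In both tangles the three lowest points are $a,b,c$. For $g_k$ to be nonzero they must occupy the positions $k-3,k-1,k$. Since $r\geq2$, the only such horizontal word is $z_1\cdots z_r\,c\,z_0\,b\,a$. It comes from the term $CBA$, and has coefficient $1$ in $\tau_1$ and $-1$ in~$\tau_2$. Also $a$ must be third in the vertical word. The coefficients of the words ending in $a$ sum to $0$ in $[[b,c],a]$, and to $1$ in $[[a,b],c]$. Hence $g_k(\tau_1)=0$ and $g_k(\tau_2)=-1$. \qed

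\begin{remark*}
The first step also shows that a corner tree formula whose patterns have order at most $k$ can be rewritten with trees of at most $k$ vertices. Compare the fourth open problem of~\cite{EL21}.
\end{remark*}

\head{Proof of Proposition~\ref{dims}}

We need the codimension of the span of the vectors $\sigma(X,Y)$, over the tangles with a cycle. For $k=4$, these vectors are all multiples of~\eqref{square}, which gives~23.

For $k=5$, a cycle has four clusters $X_1,X_2,Y_1,Y_2$. Expand the commutators of $X$ that are not within $X_1$ or~$X_2$. If a label $e$ lies outside both, move it to the front using $Qe=eQ+[Q,e]$. Then $X$ becomes a combination of forests of two types:
\begin{itemize}
\item[(I)] a bracket of three labels and a bracket of two labels, in either order;
\item[(II)] a single label followed by two brackets of two labels.
\end{itemize}
In each term, the two nontrivial trees contain $X_1$ and $X_2$, one each. Treat $Y$ likewise. The span $K$ of the tensors $X\otimes Y$ with a cycle is thus spanned by the pairs of such forests in which both nontrivial trees of one meet both nontrivial trees of the other.

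The brackets on three labels span a two-dimensional space. Choosing bases gives $40$ forests of type I and $30$ of type II. Their span contains every product $u[a,b]u'[c,d]u''$. Hence every word with descents at two nonadjacent places is the lexicographically largest word of some element of this span. There are $120-1-26-23=70$ such words, where we subtracted those with no descent, one descent, or exactly two adjacent descents. So the 70 forests are linearly independent, and $K$ is a direct sum over the ways to distribute the labels among the trees.

The map $\sigma(\cdot,\cdot)$ is the quotient by relabeling, so $\sigma(K)$ has the dimension of the $S_5$-invariant part of~$K$. Each orbit of distributions contributes the invariants of its stabilizer in one summand.
\begin{itemize}
\item Type (I,I) has four orbits. The two triples share two labels, and the stabilizer swaps them. The swap has eigenvalues $1$ and $-1$ on each two-dimensional factor, so each orbit contributes~2.
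\item Types (I,II) and (II,I) have two orbits each, with trivial stabilizers. Each orbit contributes~2.
\item Type (II,II) has one orbit, with trivial stabilizer, and contributes~1.
\end{itemize}
The total is $8+8+1=17$, and $120-17=103$. \qed

\head{Proof of Corollary~\ref{single}}

Call four points $a,b,c,d$ of $\sigma$ a \emph{frame} if $\{a,b\}$ is to the left of $\{c,d\}$ and $\{a,c\}$ is below $\{b,d\}$.

Suppose that there is no frame. Then in every four points, the left two are the lowest two or the highest two. In the first case their 3-patterns lie in $\{123,132,213\}$, and in the second case they lie outside this set. So quadruples that share three points are of the same kind, and hence all quadruples are. Up to reversal they are of the first kind. Then only the first two and the last two entries can form inversions, and $\sigma$ is one of the eight patterns.

Given a frame, let $X_1$ be the set of points horizontally between $a$ and $b$, inclusive, and let $X_2$ be that for $c$ and~$d$. Define $Y_1$ and $Y_2$ vertically, from $a,c$ and from $b,d$. Choose a frame that minimizes the total size of these four sets. Each $X_i\cap Y_j$ is then a single point. For example, a second point in $X_1\cap Y_1$ could replace $a$ and give a smaller frame.

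Write $\sigma=\sigma(u,v)$. Form $X$ from $u$ by bracketing each of the segments $X_1$ and $X_2$ in any way, and form $Y$ from $v$ likewise. This tangle has a cycle. Any pair of words in its expansion that gives $\sigma$ is a relabeling of $(u,v)$ which preserves the label set of every tree. A tree of $X$ and a tree of $Y$ share at most one label, so the relabeling is trivial. Thus $\sigma$ has coefficient $1$ in $\sigma(X,Y)$, and $\#\sigma$ is not acyclic. \qed

\section{Faster 5-Patterns and 6-Patterns}\label{small}

By Lemma~\ref{upper}, the $k$-profile reduces to polylogarithmically many dyadic instances of order at most~$k$. By adding clusters with constant keys, we may assume that each forest is a single tree.

\head{Proof of Theorem~\ref{five}}

Call a tangle a \emph{ring} if its labels can be placed on a circle so that every cluster is an arc. A tangle of order four with a cycle is a ring, since its proper clusters are the four cherries in~\eqref{square}.

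Consider a tangle of order five with a cycle $X_1,X_2,Y_1,Y_2$, in which no label can be absorbed. Enlarge $X_1,X_2$ to the halves of the smallest cluster that contains both, and do the same in~$Y$. A label outside $X_1\cup X_2$ would lie in no proper cluster of~$X$. It could then be absorbed by another member of its smallest cluster in~$Y$. So both pairs partition the labels, and we may write
\[
X_1=\{1,2,5\},\quad X_2=\{3,4\},\quad Y_1=\{1,4,5\},\quad Y_2=\{2,3\}.
\]
The other proper clusters are a cherry in $X_1$ and a cherry in~$Y_1$. Neither of $1,5$ absorbs the other, so one of these cherries contains $1$ but not $5$, and the other contains $5$ but not~$1$. Up to names and the order of halves, the proper clusters are those of
\[
\tau_5=\bigl([[1,2],5]\,[3,4],\ \ [[4,5],1]\,[2,3]\bigr).
\]
This is a ring in the order $1,2,3,4,5$. Thus every key problem of order at most five is solved by Lemma~\ref{keys}, or reduces to a ring of order four or five.

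For a ring, give each label $p$ a matrix $M_p$. Its rows are indexed by the tuples of keys for the clusters shared with the previous label, and its columns by those shared with the next. Each entry is the total weight of the matching items of~$D_p$. Since clusters are arcs, the answer is the trace of the product of these matrices. After inserting an identity matrix if necessary, this is the total weight of the 5-cycles that go around a five-layer graph with $O(n)$ edges.

We count these cycles by the degree thresholds of~\cite{AYZ97,YZ04}; see also~\cite{GLSY20}. Let $\frac14\leq\delta\leq\frac13$. There are $O(n^{2\delta})$ vertices of degree above $n^{1-2\delta}$. For each in turn, sum the cycles through it in $\Ot(n)$ time and delete it. All degrees are now at most $n^{1-2\delta}\leq n^{2\delta}$. Call a vertex \emph{light} if its degree is at most $n^\delta$, and \emph{heavy} otherwise. Treat separately the 32 ways to restrict each layer to one kind.
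\begin{itemize}
\item If two consecutive layers are light, list the three-edge paths whose inner vertices lie in them, and the two-edge paths around the other side. There are $O(n^{1+2\delta})$ of each. Match them by their endpoints.
\item Otherwise, eliminate each light layer by listing the two-edge paths through it. What remains is a product of matrices of side $O(n^{1-\delta})$.
\end{itemize}
For $\delta=\frac13$ there are no heavy vertices, and the time is $\Ot(n^{5/3})$. For $\delta=(\omega-1)/(\omega+2)$, both $1+2\delta$ and $\omega(1-\delta)$ equal $3\omega/(\omega+2)$.

For the converse, note that the pair $(21543,\,45123)$ appears in $\tau_5$ with coefficient $1$, and gives the pattern $43215$. The only nontrivial relabeling that preserves the label sets of the four trees swaps $1$ and $5$, and the horizontal word $25143$ does not appear. So Lemma~\ref{lower} reduces the key problem of $\tau_5$ to $\#43215$.

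Now encode cliques as in~\cite{LVW18}. With indices modulo five, let $D_p$ list the ordered triangles $(v_{p-1},v_p,v_{p+1})$ of the graph, so that $n\leq\nu^3$. The key for a cluster consists of the variables $v_i$ that all its labels share. The four cherries force the copies of $v_2,v_3,v_4$ to agree. The clusters $\{5,1,2\}$ and $\{4,5,1\}$ do so for $v_1$ and~$v_5$. Any two variables lie in a common triangle, so the answer is the number of ordered 5-cliques. \qed

\head{Proof of Theorem~\ref{six}}

Consider a dyadic instance of order six. If some label can be absorbed, the previous algorithm applies, so assume that none can. Let $h(C)=\ell(C)/L$ be the \emph{depth} of a cluster. Its key has at most $N^{h(C)}$ values. Since $\pi$ is a permutation, each value is taken by at most $N^{1-h(C)}$ entries. We have two ways to finish in $\Ot(N^{9/5})$ time.

\smallskip
\emph{Guessing.} Try all keys for some clusters of total depth at most $4/5$. This also fixes the keys of the clusters that contain them in their forests, and we filter the lists accordingly. If the other clusters contain no cycle, Lemma~\ref{keys} handles each guess in $\Ot(n)$ time.

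\smallskip
\emph{Splitting.} Divide the labels into at most two parts, and list the consistent choices for each part. Then match the two lists by sorting on the keys of the clusters that meet both parts. The first label of a part costs a factor of~$N$. A label that shares a cluster $C$ with an earlier one costs $N^{1-h(C)}$. A label all of whose keys are known is free, since we can \emph{look up} the number of its suitable items and record it as a weight. An unknown key for $C$ can be supplied by trying all $N^{h(C)}$ values.

\smallskip
If we guess all but one of the cherries of a tree, then its other clusters form a chain, and no cycle remains. We may therefore assume the following. Each tree has two or three cherries. If it has two, then both are \emph{deep}, meaning of depth above $4/5$. If it has three, then any two have total depth above~$4/5$.

View the cherries of both trees as the edges of a graph on the six labels. There are no double edges, since these would allow absorption. If four deep edges form an acyclic graph, then it has two components. Splitting along them costs at most $N^{1+4/5}$, and we are done.

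\smallskip
\emph{Two cherries in each tree.} There are four deep edges, so we may assume that they form a 4-cycle. Listing its labels costs at most $N^{8/5}$. They meet every cluster, so the other two labels are looked up.

\smallskip
\emph{Three cherries in each tree.} The graph is a hexagon. Each tree has one further proper cluster, the complement of one of its cherries. Suppose that we guess a cherry $Q$ of~$X$. A remaining cycle needs two disjoint clusters of $Y$ that each meet both of the other cherries of~$X$. The only such cherry of $Y$ is the edge opposite to $Q$, so its complement must be a cluster. This happens for only one~$Q$. We may therefore assume that two cherries of $X$ are deep, and likewise for~$Y$. Four edges of a hexagon form an acyclic graph.

\smallskip
\emph{Three cherries in one tree, say $X$, and two in the other.} Let those of $X$ be $12,34,56$, where we omit braces. Those of $Y$ are deep, and up to names they are $23,14$ or $23,45$.

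Suppose that they are $23,14$. By symmetry we may assume $h(12)>2/5$. Listing $1,2,3$ costs at most $N^{1+3/5+1/5}$, and $4$ is looked up. If $h(56)\geq1/5$, split into $1234$ and~$56$. Otherwise $h(12)>3/5$. Then listing $1,2,3$ together with the key of $56$ costs at most $N^{1+2/5+1/5+1/5}$, and $4,5,6$ are looked up.

Suppose that they are $23,45$. The smallest cluster of $Y$ containing $1$ must avoid $2$, since $2$ does not absorb~$1$. It therefore contains the cherry~$45$. Likewise, the smallest cluster of $Y$ containing $6$ avoids $5$ and contains~$23$. These two clusters are not nested, so they are $145$ and~$236$.

Try the split into $123$ and~$456$. Listing $2,3$ costs at most $N^{6/5}$. Adding $1$ costs $N^{1-h(12)}$ directly, or $N^{h(145)}$ by supplying its missing key. So the first part is within budget unless
\[
h(12)<2/5\qquad\text{and}\qquad h(145)>3/5.
\]
The second part is symmetric, so we may assume these inequalities. Now try the split into $145$ and~$236$. The first part costs at most $N^{6/5+2/5}$, and the second is within budget unless $h(236)<2/5$. In that last case, guess $12$ and~$236$. The remaining clusters of $Y$ are $23$, $45$ and $145$, so a cycle would have to use~$23$. But $23$ does not meet two disjoint remaining clusters of~$X$. \qed

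\section{Faster $k$-Patterns}\label{large}

The last proof used two opposite facts: a short prefix has few values, and a long prefix is shared by few entries. For large $k$ we turn each fact into an algorithm, and show that one of the two is always fast.

As in~\cite{BKM21,Gas26}, we work with the graph that joins neighboring points of the pattern. Those works combine bounds on pathwidth with a division into buckets, an idea that they credit to Cygan, Kowalik and Soca{\l}a. Gaspers obtains his bounds from Gaussian sweeps. We use all dyadic scales at once, and an elementary random sweep suffices.

\head{Proof of Theorem~\ref{general}}

We may assume that $k$ is large and $n\geq k$. Let $G$ be the multigraph on the points of $\sigma$ formed by two paths, one in horizontal order and one in vertical order. An occurrence assigns entries of $\pi$ to the vertices so that the $2k-2$ inequalities along the edges hold.

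For each edge $e$, fix the length $\ell(e)$ of the longest common prefix of the two coordinates that it compares. There are $L^{2k-2}$ cases, and we count each separately. Within a case, some bits of individual vertices are prescribed, and every edge requires equal prefixes of length~$\ell(e)$.

For $1\leq j\leq L$, let $G_j$ consist of all the vertices and the edges with $\ell(e)\geq j$. Let $T$ be a spanning tree of $G$ of maximum total level. Then $T\cap G_j$ has the same components as $G_j$, for every~$j$.

Put $b=\lceil k^{1/4}\rceil$ and root~$T$. While more than $4b$ vertices remain, cut off a minimal rooted subtree with at least $b$ vertices. Degrees are at most four, so this subtree has at most $4b$ vertices. We thus delete $r\leq k^{3/4}$ edges, and divide $T$ into $r+1$ connected \emph{blocks} of size at most~$4b$.

Call a component of $G_j$ \emph{wide} if it meets more than one block. Each wide component contains a deleted edge, so $G_j$ has at most $r$ of them. Let $s_j$ be their total number of vertices, and define
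\[
\lambda\;=\;\frac1{kL}\sum_{j=1}^L s_j\;\in\;[0,1].
\]

\emph{First algorithm: meeting in the middle.} Assign entries to a block by following its tree. The first vertex has at most $2^L$ options, and a vertex reached along $e$ has at most $2^{L-\ell(e)}$. Call the sum of these exponents the \emph{cost} of the block. It is at most~$4bL$. Since $G_j$ has at most $k-s_j+r$ components,
\[
\sum_{e\in T}(L-\ell(e))\;=\;\sum_{j=1}^L\bigl|\{e\in T:\ell(e)<j\}\bigr|\;\leq\;\sum_{j=1}^L(k-s_j+r).
\]
The total cost of the blocks is therefore at most $L((1-\lambda)k+2r+1)$. Divide the blocks greedily into two groups, each of cost at most half of this plus~$4bL$. List the assignments of each group, and discard those that violate a condition inside it. Then count the compatible pairs by sorting on the prefixes required by the edges between the groups. The time is
\begin{equation}\label{first}
N^{(1-\lambda)k/2+O(k^{3/4})}.
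\end{equation}

\emph{Second algorithm: sweeping.} A \emph{$j$-run} is a maximal segment of one of the two paths whose edges all lie in $G_j$, possibly a single vertex. The prefix conditions say exactly that, in every $j$-run, the relevant coordinates have the same $j$-th bit. A vertex set $A$ \emph{cuts} a run if it contains some but not all of its vertices. Let $\gamma(A)$ be the number of runs that it cuts, over both paths and all~$j$.

Process the vertices in some order. For the set $A$ processed so far, store the number of valid assignments to $A$ for each setting of the $\gamma(A)$ bits of the cut runs. To add a vertex, try every entry of $\pi$ against every setting. The time is $2^{\max\gamma(A)}\,n^{O(1)}$, where the maximum is over the initial segments of the order.

To see that a good order exists, give each block an independent uniform time in $[0,1]$. Let $A_t$ be the union of the blocks with time at most~$t$. A run that meets $q$ blocks is cut by $A_t$ with probability
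\[
1-t^q-(1-t)^q\;\leq\;1-2^{1-q}\;\leq\;q/4.
\]
The $j$-runs outside the wide components of $G_j$ are never cut. Those inside have total size $2s_j$, since every vertex lies on both paths. They contain at least $s_j-r$ edges of $T$, of which at least $s_j-2r$ were not deleted. These edges join the runs' vertices into at most $2s_j-(s_j-2r)$ segments, each inside one block. Hence the values of $q$ for these runs sum to at most $s_j+2r$, and
\[
\mathbb E\,\gamma(A_t)\;\leq\;\sum_{j=1}^L\frac{s_j+2r}4\;=\;L\Bigl(\frac{\lambda k}4+\frac r2\Bigr).
\]

Every vertex lies in $2L$ runs, so moving all or part of one block changes $\gamma$ by at most~$8bL$. By the bounded differences inequality~\cite{McD89}, the probability that $\gamma(A_t)$ exceeds its mean by $Lk^{3/4}$ is at most
\[
\exp\Bigl(-\frac{2L^2k^{3/2}}{(r+1)(8bL)^2}\Bigr)\;=\;\exp\bigl(-\Omega(k^{1/4})\bigr).
\]
With probability $1-o(1)$, this happens at no multiple $t$ of $1/k^2$. Also, with probability $1-O(r^2/k^2)=1-o(1)$, no two blocks fall between the same two consecutive multiples. So some order of the blocks has
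\[
\gamma(A)\;\leq\;L\bigl(\lambda k/4+O(k^{3/4})\bigr)
\]
for every initial segment of the vertices. We find it by trying all $(r+1)!\leq n^{O(k^{3/4})}$ orders. The time is
\begin{equation}\label{second}
N^{\lambda k/4+O(k^{3/4})}.
\end{equation}

Use~\eqref{first} if $\lambda\geq2/3$, and~\eqref{second} otherwise. Either way, the exponent is at most $k/6+O(k^{3/4})$. Summing over the cases and using $N\leq2n$, the total time is
\[
(\log n)^{O(k)}\;n^{k/6+O(k^{3/4})}.
\]
Since $n\geq k$, the first factor is $n^{O(k\log\log k/\log k)}=n^{o(k)}$. \qed

\section{Discussion}\label{discuss}

Proposition~\ref{equiv} turns the complexity of a pattern statistic into a question about finitely many key problems. Several matters remain unresolved.

\begin{enumerate}
\setlength\itemsep{0.5em}
\item The acyclic spaces of orders one to five have dimensions $1,2,6,23,103$. How does this sequence continue, and is its growth only exponential?
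\item Can every acyclic statistic be evaluated with $O(n\log n)$ arithmetic operations, as corner tree formulas can?
\item Can the exponent $9/5$ for the 6-profile be lowered, and is the 7-profile subquadratic? The quadratic method of~\cite{BL25} misses one dimension of the 8-profile. Is that dimension spanned by a tangle?
\item The two algorithms of Section~\ref{large} are balanced at $\lambda=2/3$. Would correlated times for the blocks, in the manner of~\cite{Gas26}, give a constant below $1/6$?
\end{enumerate}

\end{document}
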